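\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Singular measures of circle homeomorphisms\\ with break points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a circle homeomorphism with irrational rotation number and finitely many break points, between which $\log Df$ is absolutely continuous. Suppose that the product of the jump ratios differs from $1$. We give a short, self-contained proof that the invariant probability measure of $f$ is singular with respect to Lebesgue measure. For two break points this is a theorem of Dzhalilov, Liousse and Mayer. An invariant density would make $\log Df$ a measurable coboundary over a rotation, and comparing the coboundary equation with a small translate of itself shows that the jumps of $\log Df$ add up to zero.
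\end{abstract}

\section{Introduction}

The theory of circle homeomorphisms goes back to Poincar\'e, and one of its basic questions is how invariant measures compare with the Lebesgue measure $l$ on $S^1=\mathbb R/\mathbb Z$. Let $f$ be an orientation preserving homeomorphism of $S^1$. We use the same letter for a lift. If the rotation number
\[
\rho=\lim_{n\to\infty}\frac{f^n(x)}{n}\pmod 1
\]
is irrational, then $f$ preserves exactly one probability measure $\mu_f$. For sufficiently smooth diffeomorphisms with Diophantine rotation number, $\mu_f$ is absolutely continuous (see \cite{He,KO}).

Jumps of the derivative change the picture. We call $f$ a \textbf{$P$-homeomorphism} if it is differentiable outside an at most countable set of \textbf{break points}, at which the one-sided derivatives $Df_-$ and $Df_+$ exist, if all these derivatives lie between two positive constants, and if $\log Df$ has bounded variation. The \textbf{jump ratio} at a break point $b$ and the \textbf{total jump} of $f$ are
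\[
\sigma_f(b)=\frac{Df_-(b)}{Df_+(b)},\qquad \sigma_f=\prod_b\sigma_f(b).
\]
The piecewise linear case, in which $\sigma_f=1$, was taken up in \cite{He}.

\begin{theo}[Herman]\label{H}
Let $f$ be piecewise linear, with two break points and irrational rotation number. Then $\mu_f$ is absolutely continuous exactly when one orbit contains both break points.
\end{theo}

Dzhalilov and Khanin \cite{DK} showed that $\mu_f$ is singular when $\rho$ is irrational and $f$ is $C^{2+\varepsilon}$ away from a single break point. Two break points and rotation numbers of bounded type were treated in \cite{DL}. The main theorem of \cite{DLM} allows every irrational rotation number.

\begin{theo}[Dzhalilov--Liousse--Mayer]\label{DLM}
Let $f$ be a $P$-homeomorphism with irrational rotation number and two break points $a,c$. Assume that $Df$ is absolutely continuous on each arc of $S^1\setminus\{a,c\}$, that $D^2f\in L^1$, and that $\sigma_f(a)\sigma_f(c)\ne1$. Then $\mu_f$ is singular with respect to $l$.
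\end{theo}

Extensions to several break points are due to Dzhalilov, Mayer and Safarov \cite{DMS1,DMS2}, Adouani and Marzougui \cite{AM}, and Adouani \cite{Ad}. The proofs known to us follow triples or quadruples of points along the dynamical partitions. They place these points according to the relative position of the break orbits, so that a ratio or cross-ratio is distorted by a definite amount.

The purpose of this paper is a much shorter proof. Since the number of break points plays no part in it, we prove the general form of Theorem \ref{DLM}.

\begin{theo}\label{main}
Let $f$ be a $P$-homeomorphism such that
\begin{itemize}
\item[(a)] the rotation number $\rho$ is irrational;
\item[(b)] the set $B$ of break points is finite and $\sigma_f\neq1$;
\item[(c)] $Df$ is absolutely continuous on each arc of $S^1\setminus B$, and $D^2f\in L^1$.
\end{itemize}
Then $\mu_f$ is singular with respect to $l$.
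\end{theo}

The proof has two steps. If $\mu_f$ is not singular, a classical density argument shows that it is equivalent to $l$ (Lemma \ref{equiv}). In the linearizing coordinate, $\log Df$ then becomes a piecewise absolutely continuous coboundary over a rotation. The jumps of such a coboundary add up to zero (Theorem \ref{cob}), as one sees from a single integral identity, without iterating the map. We need no dynamical partitions, no cross-ratios, no Denjoy inequality and no information about the position of the break points.

\begin{rem}
The two auxiliary statements are known, and both are proved in full below. Lemma \ref{equiv} is a form of the Herman--Katok ergodicity theorem \cite{He,KH}, and we adapt its usual proof. Treating $\log Df$ as a cocycle over the rotation is also standard \cite{He}. For irrational rotations, Theorem \ref{cob} follows from Iwanik's extension \cite{Iw} of a theorem of Pask \cite{Pa}; see also \cite{ILM}. Those papers study Birkhoff sums. The use of $e^{i\lambda\psi}$ with large $\lambda$ belongs to the same line of work, which starts with von Neumann \cite{vN}. In place of Birkhoff sums we use a difference quotient, modelled on the proof of the virial theorem; commutator methods of this kind were applied to skew products in \cite{Ti}. The contribution here is the reduction of Theorem \ref{main} to Theorem \ref{cob}, together with the one-step proof of the latter.
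\end{rem}

\begin{rem}
We do not consider the case $\sigma_f=1$. There the answer depends on the orbits of the break points and on the arithmetic of $\rho$; see Theorem \ref{H} and \cite{DL,DLM,AM,Te}.
\end{rem}

\section{Preliminaries and Notations}

Let $f$ have irrational rotation number $\rho$. Apart from the uniqueness of $\mu_f$, the only fact we quote from circle dynamics is Poincar\'e's semiconjugacy (see \cite{CFS,KH}). The map $h(x)=\mu_f([0,x])\bmod 1$ is continuous, monotone and of degree one, and
\begin{equation}\label{semi}
h(f(x))=h(x)+\rho,\qquad \mu_f(h^{-1}A)=l(A)
\end{equation}
for all $x\in S^1$ and all Borel sets $A$.

A $P$-homeomorphism is bi-Lipschitz, so both it and its inverse preserve $l$-null sets. We write $v$ for the total variation of $\log Df$ on $S^1$.

\begin{defi}
A function $\psi:S^1\to\mathbb C$ is \textbf{piecewise absolutely continuous} if, for some finite set $B$, it is absolutely continuous on each arc of $S^1\setminus B$ and $D\psi\in L^1$. Its \textbf{jumps} and their sum are
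\[
d_\psi(b)=\psi(b-0)-\psi(b+0),\qquad S(\psi)=\sum_{b\in B}d_\psi(b).
\]
\end{defi}

For such a function, $0<t\le1$ and $x,x+t\notin B$, we have
\begin{equation}\label{ftc}
\psi(x+t)-\psi(x)=\int_x^{x+t}D\psi\,dl-\sum_{b\in B\cap(x,x+t)}d_\psi(b).
\end{equation}
The case $t=1$ gives
\begin{equation}\label{sum}
S(\psi)=\int_{S^1}D\psi\,dl .
\end{equation}
Under the hypotheses of Theorem \ref{main}, $\log Df$ is piecewise absolutely continuous and $S(\log Df)=\log\sigma_f\ne0$.

Finally, recall that translation is continuous in $L^1$. For $G\in L^1(S^1)$, both $G(x+t)$ and its average $\frac1t\int_x^{x+t}G\,dl$ therefore tend to $G(x)$ in $L^1$ as $t\to0$.

\section{Translation tools}

\begin{theo}\label{cob}
Let $\psi:S^1\to\mathbb R$ be piecewise absolutely continuous and let $\rho\in\mathbb R$. If there is a measurable $u:S^1\to\mathbb R$ with
\[
u(x+\rho)-u(x)=\psi(x)\quad\text{for almost every }x,
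\]
then $S(\psi)=0$.
\end{theo}

\begin{proof}
Let $m$ be the number of points in the exceptional set $B$ of $\psi$. Fix $\lambda>0$, and for $0<t<1$ put
\[
F=e^{i\lambda\psi},\qquad U=e^{i\lambda u},\qquad W_t(x)=U(x+t)\overline{U(x)} .
\]
All three functions have modulus $1$. Since $U(x+\rho)=F(x)U(x)$ almost everywhere,
\[
W_t(x+\rho)-W_t(x)=W_t(x)\overline{F(x)}\,\bigl(F(x+t)-F(x)\bigr)\quad\text{a.e.}
\]
The left side has integral zero, and hence
\begin{equation}\label{key}
\int_{S^1}W_t(x)\overline{F(x)}\;\frac{F(x+t)-F(x)}{t}\,dx=0 .
\end{equation}

The function $F$ is piecewise absolutely continuous and $DF=i\lambda F\,D\psi$. Its jumps have modulus at most $2$, \emph{however large $\lambda$ is}. Put $A_t(x)=\frac1t\int_x^{x+t}DF\,dl$. Each $b\in B$ lies in $(x,x+t)$ for a set of $x$ of measure $t$. So \eqref{ftc}, applied to $F$, shows that the difference quotient in \eqref{key} differs from $A_t$ by at most $\sum_b|d_F(b)|\le 2m$ in $L^1$ norm. Thus
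\begin{equation}\label{bound}
\Bigl|\int_{S^1}W_t\,\overline F\,A_t\,dl\Bigr|\le 2m .
\end{equation}

Now let $t\to0$. Then $A_t\to DF$ in $L^1$. Also $|W_t(x)-1|=|U(x+t)-U(x)|$ is bounded by $2$ and tends to $0$ in $L^1$, hence in measure. By dominated convergence,
\[
\Bigl|\int W_t\overline FA_t\,dl-\int\overline F\,DF\,dl\Bigr|
\le\|A_t-DF\|_{L^1}+\int|W_t-1|\,|DF|\,dl\longrightarrow0 .
\]
By \eqref{sum} we have $\int\overline F\,DF\,dl=i\lambda S(\psi)$, so \eqref{bound} yields $\lambda|S(\psi)|\le2m$. As $\lambda$ is arbitrary, $S(\psi)=0$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We need one lemma, whose proof is given in the next section.

\begin{lemm}\label{equiv}
Let $f$ be a $P$-homeomorphism with irrational rotation number. If $\mu_f$ is not singular, then it has a density $w$ with respect to $l$, and for $l$-almost every $x$
\begin{equation}\label{dens}
w(x)>0,\qquad w(f(x))\,Df(x)=w(x).
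\end{equation}
\end{lemm}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mu_f$ is not singular. By Lemma \ref{equiv}, $\mu_f$ and $l$ have the same null sets. Hence $h$ is a homeomorphism. By \eqref{semi}, its inverse $g$ satisfies
\[
g(y+\rho)=f(g(y)),\qquad l(A)=0\iff l(gA)=0
\]
for all $y$ and all Borel sets $A$. In particular the increasing map $g$ is absolutely continuous.

Take $w$ Borel, finite and positive everywhere, and put
\[
\psi=\log Df\circ g,\qquad u=-\log w\circ g .
\]
Substituting $x=g(y)$ in \eqref{dens} gives $u(y+\rho)-u(y)=\psi(y)$ for almost every $y$. An absolutely continuous function of an increasing absolutely continuous function is absolutely continuous. So $\psi$ is piecewise absolutely continuous, with jump $\log\sigma_f(b)$ at $h(b)$ for each $b\in B$. Theorem \ref{cob} now gives $\log\sigma_f=S(\psi)=0$, contrary to (b).
\end{proof}

\begin{rem}
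The absolute continuity of $g$ is essential. Bounded variation of $\psi$ would not suffice in Theorem \ref{cob}, because Voln\'y \cite{Vo} constructed coboundaries of bounded variation with exactly one jump.
\end{rem}

\section{The proof of Lemma \ref{equiv}}

Since $f$ and $f^{-1}$ preserve $l$-null sets, the absolutely continuous part of $\mu_f$ is invariant. It is nonzero, so by uniqueness $\mu_f$ itself is absolutely continuous. Its density $w$ satisfies the equation in \eqref{dens} by invariance and change of variables. Consequently the set $Z=\{w=0\}$ is $f$-invariant up to a null set. It remains to show that $l(Z)=0$.

Choose a Lebesgue point $x_0$ of $w$ with $w(x_0)>0$. Then $Z$ has density $0$ at $x_0$, and $Dh(x_0)=w(x_0)>0$. By Dirichlet's theorem there are reduced fractions $p/q$, with $q>6$ arbitrarily large, such that $|\rho-p/q|<q^{-2}$. Let $J$ be the closed arc of length $4/q$ centred at $h(x_0)$, and let $I=h^{-1}J$. Since $h$ is monotone and $Dh(x_0)>0$, the arc $I$ shrinks to $x_0$ as $q\to\infty$.

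For $0\le k<q$, the point $k\rho$ is at distance less than $1/q$ from $kp/q$, and the points $kp/q$ run through all multiples of $1/q$ in $S^1$. So the arcs $J+k\rho$ cover each point of the circle at least once and at most $6$ times. The same then holds for the arcs $f^kI=h^{-1}(J+k\rho)$. By the chain rule, for $0\le k<q$ and almost all $x,y\in I$,
\[
|\log Df^k(x)-\log Df^k(y)|\le\sum_{j=0}^{q-1}\operatorname{Var}\bigl(\log Df;\,f^jI\bigr)\le6v .
\]
Together with the invariance of $Z$, this gives
\[
l(Z)\le\sum_{k=0}^{q-1}l\bigl(f^k(Z\cap I)\bigr)
\le e^{6v}\,\frac{l(Z\cap I)}{l(I)}\sum_{k=0}^{q-1}l(f^kI)
\le 6e^{6v}\,\frac{l(Z\cap I)}{l(I)} .
\]
The right side tends to $0$ as $q\to\infty$. Hence $l(Z)=0$. \qed

\end{document}
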